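\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\va}{\mathbf{a}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\vw}{\mathbf{w}}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}

\title[Nef divisors on symmetric products]{Nef divisors on symmetric products of a general curve in degree proportional to the genus}
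\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $C$ be a very general complex curve of genus $g$. The nef cone of the symmetric product $C_d$ is determined by the largest number $s(g,d)$ for which $\theta-s(g,d)x$ is nef. We determine the asymptotics of this number when $d/g$ tends to $1/r^2$ for an integer $r\geq 2$. For $d=g/r^2+O(g^{2/3})$, the answer is $(\sqrt g-\sqrt d)^2+O(g^{1/3})$. For the other limiting ratios below $1/4$ we determine the leading term to within five percent, and we find the order of magnitude of $s(g,d)$ for every $d$ below the gonality.

The nef divisors are restricted from the Hilbert scheme of points on a K3 surface, where they arise from Bridgeland stability conditions. The matching upper bound is the smallest zero of a Laguerre polynomial.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation}
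Let $C$ be a very general curve of genus $g$, and let $C_d$ be its $d$-th symmetric product, where $d\geq 2$. The space $N^1(C_d)_\RR$ is a plane, spanned by the class $x$ of the divisor $p+C_{d-1}$ and the pullback $\theta$ of the theta divisor. The description of the nef cone in this plane is a long-standing problem; see \cite{Kou93,Pac03} and \cite[Section~1.5.B]{Laz04}.

One boundary ray is spanned by $dg\,x-\theta$, see \cite{Pac03}. The other is spanned by $\theta-s(g,d)x$ for a real number $s(g,d)\geq 0$, which we call the \emph{nef slope}. If $d\geq g/2+1$, then the Abel--Jacobi map contracts a curve and $s(g,d)=0$. The nef slope is also known at the two ends of the remaining range, namely for $d=2$ and $g\geq 9$, and for $d=g/2$; see Section~\ref{subsec:background}. This paper concerns the bulk of the range, where $d$ is proportional to $g$.

\subsection{The main result}
An ample class has positive top self-intersection, and this bounds $s(g,d)$ from above. For $d=2$, the sharpness of this bound is the analogue of Nagata's conjecture. We show that the bound is asymptotically sharp for infinitely many values of the ratio $d/g$.

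\begin{theorem}\label{thm:main}
Let $2\leq d\leq (g+1)/2$. For every integer $r\geq 2$, we have
\begin{equation}\label{eqn:main}
-r\Big(\sqrt d-\frac{\sqrt g}{r}\Big)^2\;\leq\; s(g,d)-\big(\sqrt g-\sqrt d\big)^2\;\leq\; 7\,g^{1/2}d^{-1/6}.
\end{equation}
In particular, if $r$ is fixed, $g\to\infty$ and $d/g\to 1/r^2$, then
\[
\frac{s(g,d)}{g}\longrightarrow\Big(1-\frac1r\Big)^2 .
\]
If moreover $d=g/r^2+O(g^{2/3})$, then $s(g,d)=(\sqrt g-\sqrt d)^2+O(g^{1/3})$.
\end{theorem}

For example, $s(4d,d)=d+O(d^{1/3})$ and $s(9d,d)=4d+O(d^{1/3})$. We do not obtain the exact leading term for the other ratios. For those we prove the following.

\begin{corollary}\label{cor:main}\leavevmode
\begin{enumerate}
\item[(i)] For all $2\leq d\leq (g+1)/2$, we have
\[
\tfrac12(g+2-2d)\leq s(g,d)\leq g+3-2d.
\]
\item[(ii)] If $g\to\infty$ and $d/g\to\alpha\in(0,1/4]$, then
\[
0.95\,(1-\sqrt\alpha)^2\leq\liminf\frac{s(g,d)}g\leq\limsup\frac{s(g,d)}g\leq(1-\sqrt\alpha)^2 .
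\]
\end{enumerate}
\end{corollary}

\subsection{Nef divisors from K3 surfaces}
All of our lower bounds come from one explicit sequence of nef classes.

\begin{theorem}\label{thm:nef}
Let $C$ be a curve of genus $g$ that is either very general, or a smooth curve generating the Picard group of a K3 surface. For all integers $d\geq 2$ and $r\geq 1$, the class
\[
\theta-(r-1)\Big(\frac gr-d+1\Big)x
\]
is nef on $C_d$.
\end{theorem}

If $C$ lies on a K3 surface $S$, then $C_d$ lies in the Hilbert scheme $S^{[d]}$. The Positivity Lemma of Bayer and Macr\`i \cite{BM14a} produces a nef divisor on $S^{[d]}$ from every stability condition for which all ideal sheaves of colength $d$ are semistable. In \cite{BM14b} they use it to describe the nef cone in terms of the Mukai lattice. A bound on their walls that uses only the quadratic form loses a term of order $g$ when $d$ is proportional to $g$. We avoid this loss at the ratios $1/r^2$ by using that the rank of a Mukai vector is an integer (Lemma~\ref{lem:lattice}).

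\subsection{Comparison with the volume bound}
The top self-intersection of $\theta-sx$ is $d!$ times the Laguerre polynomial $L_d^{(g-d)}(s)$. When $d/g\to\alpha$, the smallest zero of this polynomial is asymptotic to $(1-\sqrt\alpha)^2g$; the coefficient is the lower edge of the Marchenko--Pastur distribution. On the same scale, Theorem~\ref{thm:nef} gives the lower bound $(r-1)(1/r-\alpha)$. This is the tangent line to the convex function $(1-\sqrt\alpha)^2$ at $\alpha=1/r^2$, which is why the two bounds meet at these ratios.

\subsection{Additional background and outlook}\label{subsec:background}
Kouvidakis \cite{Kou93} proved that $s(g,2)=g-\sqrt g$ when $g\geq 4$ is a square. Ciliberto and Kouvidakis \cite{CK99} showed that Nagata's conjecture implies the same formula for all $g\geq 9$; see also Ross \cite{Ros07}. That conjecture has recently been proved \cite{OAI26,Tev26}. At the other end, Pacienza \cite{Pac03} proved that $s(2d,d)=2$, the extremal curves being those subordinate to the pencils of minimal degree. The upper bound in Corollary~\ref{cor:main}(i) comes from the same curves and is well known.

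These results have formal consequences for other degrees. Summing the pullbacks of a nef class under the projections $C^d\to C^2$ gives $s(g,d)\geq g-(d-1)\sqrt g$ for $g\geq 9$. Restricting Pacienza's class gives $s(g,d)\geq 2$ for $g$ even and $d\leq g/2$. Neither bound grows with $g$ when $d$ is proportional to $g$.

The use of K3 sections as substitutes for general curves goes back to Lazarsfeld \cite{Laz86}, and Hilbert schemes of points were brought into that method by Voisin \cite{Voi02}. For $r=1$, our nef class on $S^{[d]}$ appears in \cite[Proposition~10.3]{BM14a}. Related extremal curves on $S^{[d]}$ were studied by Ciliberto and Knutsen \cite{CK14}. The ratios $1/r^2$ are also familiar on the K3 side: Markushevich \cite{Mar06} and Sawon \cite{Saw07} constructed Lagrangian fibrations on $S^{[d]}$ when $g-1=r^2(d-1)$. Estimates for the extreme zeros of Laguerre polynomials are classical \cite{Sze75}, and we include a short proof of the one that we need.

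We leave open whether $s(g,d)/g$ tends to $(1-\sqrt\alpha)^2$ for every $\alpha\leq 1/4$. Remark~\ref{rem:optimal} shows that this cannot be proved by restricting nef divisors from $S^{[d]}$. For $4/9<\alpha\leq 1/2$ the formula is false, because there the bound $1-2\alpha$ from Corollary~\ref{cor:main}(i) is smaller.

\subsection{Running assumptions and notation}
We work over $\CC$. The letter $C$ denotes a smooth, connected, projective curve of genus $g\geq 2$, and $d\geq 2$ is an integer. Divisor classes have real coefficients and are taken up to numerical equivalence. A property holds for a very general curve if it holds outside a countable union of proper closed subsets of $M_g$.

\section{Divisors on symmetric products}
In this section we define the nef slope of an arbitrary curve, study it in families, and recall the upper bound given by a pencil.

\subsection{Tautological classes}
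We use the following facts from \cite[Chapters~VII and~VIII]{ACGH}. The class $x$ is ample and $\theta$ is nef. For $d\leq g$, Poincar\'e's formula gives
\begin{equation}\label{eqn:poincare}
\theta^i\cdot x^{d-i}=\frac{g!}{(g-i)!}\qquad(0\leq i\leq d).
\end{equation}
For a line bundle $L$ on $C$, the bundle $L^{\boxtimes d}$ descends to a line bundle on $C_d$ of class $(\deg L)x$.

Let $\cO_C^{[d]}$ be the rank $d$ bundle on $C_d$ whose fibre at $D$ is $H^0(\cO_D)$, and set $\delta:=-c_1(\cO_C^{[d]})$. Then $2\delta$ is the class of the locus of nonreduced divisors, and $\delta=(g+d-1)x-\theta$. Thus for every $N\in\RR$ we have
\begin{equation}\label{eqn:convert}
Nx-\delta=\theta-(g+d-1-N)x.
\end{equation}

\subsection{The nef slope in families}
For any curve $C$, set
\[
s(C,d):=\max\{s\in\RR\mid \theta-sx\text{ is nef on }C_d\}.
\]
Since $x$ is ample, the class $\theta-sx$ is ample if and only if $s<s(C,d)$.

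\begin{lemma}\label{lem:semicontinuity}
The function $C\mapsto s(C,d)$ on $M_g$ attains its maximum at a very general curve.
\end{lemma}

\begin{proof}
Choose a smooth projective family of curves over an irreducible variety $T$ in which every curve of genus $g$ occurs. The classes $(2g-2)x$ and $\delta$ are induced by line bundles on the relative symmetric product; for the first, use the relative canonical bundle. Hence for $s\in\QQ$, the class $\theta-sx$ is induced by a $\QQ$-line bundle.

Ampleness is open in families \cite[Theorem~1.2.17]{Laz04}, so the set $U_s\subseteq T$ on which $s(C,d)>s$ is open. A very general point of $T$ lies in every nonempty $U_s$ with $s\in\QQ$, and the maximum is attained at any such point.
\end{proof}

In particular, $s(g,d)$ is well defined, and $s(g,d)\geq s(C,d)$ for every $C$.

\subsection{The bound from a pencil}
The next result is usually derived from the class of the curve of divisors subordinate to a pencil \cite[Section~VIII.3]{ACGH}. For completeness we give a direct argument.

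\begin{lemma}\label{lem:pencil}
If there is a morphism $C\to\PP^1$ of degree $k>d$, then $s(C,d)\leq g(k-d)/(k-1)$.
\end{lemma}

\begin{proof}
Let $B\to\PP^1$ be the Galois closure, and let $p_1,\dots,p_k\colon B\to C$ be the morphisms over $\PP^1$. They have a common degree $e$. Let $u_i\colon B\to J(C)$ be the composition of $p_i$ with a fixed Abel--Jacobi map.

By the theorem of the cube, $q(u):=\deg u^*\Theta$ is a quadratic form on the group of morphisms $B\to J(C)$ modulo constants. Write $b(u,v):=q(u+v)-q(u)-q(v)$. We have $q(u_i)=ge$, and $u_1+\dots+u_k$ is constant. Therefore $\sum_{i<j}b(u_i,u_j)=-kge$.

A subset $I\subset\{1,\dots,k\}$ with $d$ elements defines a morphism $\sum_{i\in I}p_i\colon B\to C_d$. Along this morphism, $x$ has degree $de$ and $\theta$ has degree $q(\sum_{i\in I}u_i)$. The average of the latter over all $I$ is
\[
dge-\frac{d(d-1)}{k(k-1)}\,kge=de\cdot\frac{g(k-d)}{k-1}.
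\]
If $\theta-sx$ is nef, then this average is at least $sde$.
\end{proof}

\section{Nef divisors from the Hilbert scheme of a K3 surface}
This section proves Theorem~\ref{thm:nef}. Throughout, $S$ is a K3 surface with $\Pic(S)=\ZZ H$, where $H$ is ample and $H^2=2g-2$. Such a surface exists for every $g\geq 2$, and a general member of $|H|$ is a smooth curve of genus $g$. We write $n:=d-1$.

\subsection{Walls in the positive cone}
The algebraic Mukai lattice $\Lambda$ of $S$ consists of the triples $(\rho,cH,\sigma)$ with $\rho,c,\sigma\in\ZZ$. Its pairing is
\[
\big\langle(\rho,cH,\sigma),(\rho',c'H,\sigma')\big\rangle=cc'(2g-2)-\rho\sigma'-\sigma\rho'.
\]
The ideal sheaf of a subscheme of length $d$ has Mukai vector $\vv=(1,0,-n)$, and $\vv^2=2n$.

Let $\widetilde H$ be the class on $S^{[d]}$ induced by $H^{\boxtimes d}$, and set $\delta_S:=-c_1(\cO_S^{[d]})$. The Mukai homomorphism is an isometry from $\vv^\perp\otimes\RR$ to $N^1(S^{[d]})_\RR$ with its Beauville--Bogomolov form. It sends $(0,-H,0)$ to $\widetilde H$ and $(-1,0,-n)$ to $\delta_S$; see \cite[Section~13]{BM14b}. We identify the two spaces, so that $\widetilde H-t\delta_S$ becomes
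\[
\vw_t:=(t,-H,tn).
\]
The class $\vw_t$ is ample for all sufficiently small $t>0$.

The Hilbert scheme is a moduli space of Bridgeland-stable objects of class $\vv$, so the following result applies to it.

\begin{theorem}[{\cite[Theorem~12.1]{BM14b}}]\label{thm:BM}
Divide the closed positive cone of $S^{[d]}$ into chambers by the hyperplanes $\vv^\perp\cap\va^\perp$, where $\va\in\Lambda$ runs over the nonzero classes with
\[
\va^2\geq-2\qquad\text{and}\qquad|\langle\va,\vv\rangle|\leq\tfrac12\vv^2.
\]
Then the nef cone of $S^{[d]}$ is one of the closed chambers.
\end{theorem}

\subsection{An interval without walls}
For an integer $r\geq 1$, set
\[
N_r:=rn+\frac gr .
\]
The key step is the following inequality.

\begin{lemma}\label{lem:lattice}
Let $\rho,\sigma,c$ be integers with $c\geq 1$, such that $|\rho n-\sigma|\leq n$ and $\rho\sigma\leq c^2g$. Then $\rho n+\sigma\leq cN_r$ for every integer $r\geq 1$.
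\end{lemma}

\begin{proof}
We claim that
\begin{equation}\label{eqn:product}
(\rho-cr)(\sigma-crn)\geq 0.
\end{equation}
This is clear if $\rho=cr$. If $\rho>cr$, then $\rho-1\geq cr$, so $\sigma\geq(\rho-1)n\geq crn$. If $\rho<cr$, then $\rho+1\leq cr$, so $\sigma\leq(\rho+1)n\leq crn$. This proves the claim.

Expanding \eqref{eqn:product} gives
\[
cr(\rho n+\sigma)\leq c^2r^2n+\rho\sigma\leq c^2(r^2n+g),
\]
and we divide by $cr$.
\end{proof}

\begin{proposition}\label{prop:hilb}
For every integer $r\geq 1$, the class $\frac{N_r}{2g-2}\widetilde H-\delta_S$ is nef on $S^{[d]}$.
\end{proposition}

\begin{proof}
Consider the classes $\vw_t$ with $0<t<(2g-2)/N_r$. Since $N_r^2\geq 4ng$, we have
\[
\vw_t^2=2g-2-2nt^2>(2g-2)\Big(1-\frac{4n(g-1)}{N_r^2}\Big)>0.
\]
These classes therefore form a segment in the interior of the positive cone, and they are ample for small $t$. By Theorem~\ref{thm:BM}, and because the nef cone is closed, it suffices to show that the segment meets no wall.

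Suppose that $\langle\va,\vw_t\rangle=0$ for a class $\va=(\rho,-cH,\sigma)$ as in Theorem~\ref{thm:BM}. After changing the sign of $\va$, we may assume that $c\geq 0$. The three conditions on $\va$ read
\begin{equation}\label{eqn:conditions}
\rho\sigma\leq c^2(g-1)+1,\qquad|\rho n-\sigma|\leq n,\qquad t(\rho n+\sigma)=c(2g-2).
\end{equation}
If $c=0$, then the third gives $\sigma=-\rho n$. The second then gives $|2\rho n|\leq n$, so $\va=0$, which is excluded.

Hence $c\geq 1$, and the first condition implies $\rho\sigma\leq c^2g$. Lemma~\ref{lem:lattice} now gives
\[
t(\rho n+\sigma)\leq tcN_r<c(2g-2),
\]
contradicting the third condition in \eqref{eqn:conditions}.
\end{proof}

\begin{remark}\label{rem:optimal}
Suppose that $r(r-1)n\leq g\leq r(r+1)n$; such an $r\geq 1$ exists for every $g$ and $n$. The class $\va=(r,-H,\lfloor g/r\rfloor)$ satisfies the conditions of Theorem~\ref{thm:BM}, and
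\[
\langle\va,\vw_t\rangle=2g-2-t\big(rn+\lfloor g/r\rfloor\big).
\]
This pairing cannot change sign on the nef cone. Hence $\frac{N}{2g-2}\widetilde H-\delta_S$ is not nef for $N<rn+\lfloor g/r\rfloor$. The best of the constants $N_r$ in Proposition~\ref{prop:hilb} is thus optimal up to an error smaller than~$1$.
\end{remark}

\subsection{Restriction to the symmetric product}
We now return to the curve.

\begin{proof}[Proof of Theorem~\ref{thm:nef}]
Let $C\in|H|$ be smooth. The inclusion $C\subset S$ induces a closed immersion $C_d=C^{[d]}\hookrightarrow S^{[d]}$. The universal subscheme over $S^{[d]}$ restricts to the universal divisor over $C_d$, so $\delta_S$ restricts to $\delta$. Since $H$ has degree $2g-2$ on $C$, the class $\widetilde H$ restricts to $(2g-2)x$.

Proposition~\ref{prop:hilb} shows that $N_rx-\delta$ is nef on $C_d$. By \eqref{eqn:convert}, this means that
\[
s(C,d)\geq g+n-rn-\frac gr=(r-1)\Big(\frac gr-d+1\Big).
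\]
The same inequality holds for a very general curve by Lemma~\ref{lem:semicontinuity}.
\end{proof}

The pullback of $\delta$ to $C^d$ is the sum of the pairwise diagonals. The nefness of $N_rx-\delta$ therefore has the following concrete form.

\begin{corollary}
Let $C$ be as in Theorem~\ref{thm:nef}, and let $p_1,\dots,p_d\colon B\to C$ be distinct morphisms from a smooth connected projective curve. Let $I_{ij}$ be the length of the subscheme of $B$ on which $p_i=p_j$. For every integer $r\geq 1$, we have
\[
\sum_{i<j}I_{ij}\leq\Big(r(d-1)+\frac gr\Big)\sum_{i}\deg p_i .
\]
\end{corollary}

\section{The volume bound}
Here we bound the nef slope from above for every curve. We assume throughout that $2\leq d\leq g$.

\subsection{The self-intersection as a determinant}
Set $a:=g-d$. The Laguerre polynomials with parameter $a$ are
\[
L_m^{(a)}(s)=\sum_{j=0}^m\binom{m+a}{m-j}\frac{(-s)^j}{j!}.
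\]
Let $T$ be the real symmetric tridiagonal matrix of size $d$, indexed by $0,\dots,d-1$, with entries
\[
T_{i,i}=2i+a+1,\qquad T_{i-1,i}=T_{i,i-1}=-\sqrt{i(i+a)}.
\]

\begin{lemma}\label{lem:determinant}
On $C_d$ we have $(\theta-sx)^d=d!\,L_d^{(a)}(s)=\det(T-s)$. Consequently, $s(C,d)$ is at most the smallest eigenvalue of $T$.
\end{lemma}

\begin{proof}
Formula \eqref{eqn:poincare} gives
\[
(\theta-sx)^d=\sum_{j=0}^d\binom dj\frac{g!}{(g-d+j)!}(-s)^j=d!\sum_{j=0}^d\binom g{d-j}\frac{(-s)^j}{j!},
\]
which is the first equality. By the three-term recurrence \cite[(5.1.10)]{Sze75}, the polynomials $P_m:=m!\,L_m^{(a)}$ satisfy $P_0=1$, $P_1=a+1-s$ and
\[
P_{m+1}=(2m+a+1-s)P_m-m(m+a)P_{m-1}.
\]
The leading principal minors of $T-s$ satisfy the same recurrence with the same initial values. This proves the second equality.

For $s<s(C,d)$ the class $\theta-sx$ is ample, so $\det(T-s)>0$. Hence $T$ has no eigenvalue smaller than $s(C,d)$.
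\end{proof}

\subsection{The smallest eigenvalue}
We estimate the smallest eigenvalue with a test vector supported on the last few coordinates.

\begin{proposition}\label{prop:upper}
Every curve $C$ satisfies $s(C,d)\leq(\sqrt g-\sqrt d)^2+7g^{1/2}d^{-1/6}$.
\end{proposition}

\begin{proof}
Set $\ell:=\lceil 2d^{1/3}\rceil-1$, so that $2\leq\ell\leq d$. Consider the principal submatrix of $T$ with indices $d-\ell,\dots,d-1$. Its diagonal entries are at most $g+d$. The entries next to the diagonal are negative, with absolute value at least
\[
\sqrt{(d-\ell+1)(g-\ell+1)}\geq\Big(1-\frac\ell d\Big)\sqrt{gd},
\]
where we used $d\leq g$.

Let $y$ be the unit vector supported on these indices whose entries there are a positive multiple of $\big(\sin\frac{\pi j}{\ell+1}\big)_{1\leq j\leq\ell}$. The entries of $y$ are nonnegative, and $\sum_iy_{i-1}y_i=\cos\frac\pi{\ell+1}$. Lemma~\ref{lem:determinant} gives
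\begin{align*}
s(C,d)\leq y^{\mathsf t}Ty&\leq g+d-2\sqrt{gd}\,\Big(1-\frac\ell d\Big)\cos\frac\pi{\ell+1}\\
&\leq(\sqrt g-\sqrt d)^2+2\sqrt{gd}\,\Big(\frac\ell d+\frac{\pi^2}{2(\ell+1)^2}\Big).
\end{align*}
Since $\ell\leq 2d^{1/3}\leq\ell+1$, the last term is at most $(4+\pi^2/4)\,g^{1/2}d^{-1/6}$, and $4+\pi^2/4<7$.
\end{proof}

\section{Comparison of the bounds}
It remains to combine Theorem~\ref{thm:nef} with the two upper bounds.

\subsection{The ratios $1/r^2$}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The upper bound in \eqref{eqn:main} is Proposition~\ref{prop:upper}. The lower bound follows from Theorem~\ref{thm:nef} and the identity
\[
(r-1)\Big(\frac gr-d+1\Big)=(\sqrt g-\sqrt d)^2-r\Big(\sqrt d-\frac{\sqrt g}r\Big)^2+r-1 .
\]
Fix $r$. If $d/g\to 1/r^2$, then the left side of \eqref{eqn:main} is $o(g)$ and the right side is $O(g^{1/3})$. If $d=g/r^2+O(g^{2/3})$, then $\sqrt d-\sqrt g/r=O(g^{1/6})$, so the left side is $O(g^{1/3})$ as well.
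\end{proof}

\subsection{The remaining ratios}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
The lower bound in (i) is the case $r=2$ of Theorem~\ref{thm:nef}. A general curve has gonality $k=\lfloor(g+3)/2\rfloor$, and we have $k>d$ and $k-1\geq g/2$. Lemma~\ref{lem:pencil} gives $s(g,d)\leq 2(k-d)\leq g+3-2d$.

For (ii), set $f(\alpha):=(1-\sqrt\alpha)^2$ and $h_r(\alpha):=(r-1)(1/r-\alpha)$. Theorem~\ref{thm:nef} and Proposition~\ref{prop:upper} show that
\[
\max_{r\geq 2}h_r(\alpha)\leq\liminf\frac{s(g,d)}g\leq\limsup\frac{s(g,d)}g\leq f(\alpha).
\]
Choose $r\geq 2$ with $1/(r+1)^2\leq\alpha\leq 1/r^2$, and put $\alpha_r:=1/(r(r+1))$. We have $h_r(\alpha_r)=h_{r+1}(\alpha_r)=(r-1)/(r+1)$, and
\[
\frac{f(\alpha_r)}{h_r(\alpha_r)}=1+\frac{(\sqrt{r+1}-\sqrt r)^2}{r(r-1)}\leq 1+\frac{5-2\sqrt6}2<\frac1{0.95}.
\]
Moreover, $h_r=f$ at $1/r^2$ and $h_{r+1}=f$ at $1/(r+1)^2$. The concave function $h_r-0.95f$ is thus positive at both endpoints of $[\alpha_r,1/r^2]$, and hence on the whole interval. The same argument applies to $h_{r+1}-0.95f$ on $[1/(r+1)^2,\alpha_r]$. One of these two intervals contains $\alpha$, which completes the proof.
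\end{proof}

\end{document}
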